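\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Szeg\H{o} projection on quotient domains]{The $L^p$ range of the Szeg\H{o} projection on quotients of the ball and the polydisc}
\author{Claude}
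\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32A25, Secondary: 32A35, 20F55, 42B20}
\keywords{Szeg\H{o} projection, quotient domains, reflection groups, Muckenhoupt weights}

\begin{document}

\begin{abstract}
We find the exact range of $p$ for which the Szeg\H{o} projection of Chen and Yuan is $L^p$ bounded on the quotient of the ball or the polydisc by an arbitrary finite reflection group, in every dimension. Boundedness is first shown to be equivalent to a Muckenhoupt condition. For the ball, the endpoints are then expressed through the degrees of the parabolic subgroups. Special cases are the symmetrized polydisc, the symmetrized ball, and the generalized Thullen domains in $\C^n$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of M.~Riesz, the Szeg\H{o} projection of the unit disc is $L^p$ bounded for $1<p<\infty$. The same holds on the polydisc $\D^n$, on the ball $\B^n$ (\cite{KV71}), and on strongly pseudoconvex domains with $C^2$ boundary (\cite{LS17}). When the boundary is singular the range of $p$ may shrink, as it does already in the plane (\cite{LS04}). One would like to read the range from the singularities.

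\medskip

Quotients by finite groups are a natural class on which to attempt this. Their Bergman projections were studied in \cite{CKY20,BCEM22,DM23}. Huo and Wick \cite{HW23} found the sharp range on the symmetrized polydisc, and Chakrabarti and Monguzzi \cite{CM26} recently settled the quotients of $\B^2$. Szeg\H{o} projections defined by means of the squared complex Jacobian appear in \cite{MSZ13,HT22,GG23}. Chen and Yuan \cite{CY23} introduced a Szeg\H{o} projection for the surface measure, and it is the subject of this article.

We recall their setting. Let $X$ be $\B^n$ or $\D^n$, and let $\Gamma_X$ be $\Sp^{2n-1}$ or $\T^n$, with surface measure $\sigma$. Let $G\subset U(n)$ be a finite group preserving $X$. Let $\Phi:X\to\Omega\subset\C^n$ be a proper holomorphic map, smooth up to the boundary, whose fibers are the $G$-orbits. The surface measure of $\Gamma_\Omega=\Phi(\Gamma_X)$ pulls back to $w\sigma$, where the density $w$ is continuous, $G$-invariant and positive almost everywhere. The quadruple $(X,\Omega,\Phi,G)$ is \emph{admissible} if $w=|g^*|^2$ almost everywhere, where $g^*$ is the boundary value of a zero-free $G$-invariant holomorphic function $g$. Then $H^2(\Omega)$ consists of the holomorphic $f$ with $g\cdot f\circ\Phi\in H^2(X)$, and $S_\Omega$ is the orthogonal projection of $L^2(\Gamma_\Omega)$ onto it. This space depends on $g$, but the $L^p$ range of $S_\Omega$ does not. All our statements concern $S_\Omega$; we make no claim about the projection onto the closure of the polynomials.

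Chen and Yuan reduced the $L^p$ boundedness of $S_\Omega$ to a weighted inequality for $G$-invariant functions on $\Gamma_X$. They obtained the sharp range for the symmetrized bidisc, and for the generalized Thullen domains and the minimal ball in $\C^2$. Our first theorem turns their reduction into a condition on $w$ alone.

\medskip

{\bf Theorem A.} \emph{Let $(X,\Omega,\Phi,G)$ be admissible and $1<p<\infty$. Then $S_\Omega$ is $L^p$ bounded if and only if $w^{1-\frac p2}\in A_p(\Gamma_X)$.}

\medskip

Now let $G$ be generated by reflections, and let $\Phi$ be an \emph{orbit map}, that is, an $n$-tuple of homogeneous generators of the algebra of invariant polynomials (see \cite{R82}). We write $X/G$ for $\Phi(X)$. Such a quadruple is always admissible (Remark \ref{adm}). If $X=\D^n$, then $G$ permutes the coordinate axes.

\medskip

{\bf Theorem B.} \emph{Let $G\subset U(n)$ be a finite reflection group preserving $\D^n$, and let $b$ be the size of its largest orbit on the set of coordinate axes. The Szeg\H{o} projection on $\D^n/G$ is $L^p$ bounded if and only if}
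\[
\frac{2b}{b+1}<p<\frac{2b}{b-1}.
\]

\medskip

Here and below, a fraction with denominator zero is $\infty$. The case of the ball is our main result. For a reflection group $W$, let $k_W$ be its rank, $N_W$ the number of its reflections, and $h_W$ the largest degree of a basic invariant. Put
\begin{equation}\label{kappa}
\kappa(G)=\max_W\ \max\left\{\frac{2N_W+2-h_W}{k_W},\ \max_Y\frac{2N_Y}{k_Y}\right\}.
\end{equation}
Here $W$ runs over the nontrivial stabilizers in $G$ of points of $\Sp^{2n-1}$, and $Y$ runs over the irreducible components of $W$ with $h_Y<h_W$. An empty maximum is $0$.

\medskip

{\bf Theorem C.} \emph{Let $G\subset U(n)$ be any finite reflection group, and let $\kappa=\kappa(G)$. The Szeg\H{o} projection on $\B^n/G$ is $L^p$ bounded if and only if}
\[
\frac{2\kappa+4}{\kappa+4}<p<\frac{2\kappa+4}{\kappa}.
\]

\medskip

{\bf Corollary D.} \emph{Let $n\ge2$.}
\begin{enumerate}
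\item \emph{On the symmetrized polydisc $\D^n/S_n$ the range is $\frac{2n}{n+1}<p<\frac{2n}{n-1}$.}
\item \emph{For the symmetrized ball $\B^n/S_n$ one has $\kappa=n-1+\frac1{n-1}$.}
\item \emph{For a nontrivial quotient of $\B^2$, $\kappa$ is the largest order of a reflection.}
\item \emph{Consider the generalized Thullen domain $\{\sum_{j=1}^n|\zeta_j|^{2/m_j}<1\}$, where $n\ge3$, the $m_j$ are positive integers, and $m=\max m_j\ge2$. Let $m'$ be the largest $m_j$ below $m$, or $1$ if there is none, and let $\nu=\min(n-1,\#\{j:m_j=m\})$. Then}
\[
\kappa=\max\left\{2m-2-\frac{m-2}{\nu},\ 2m'-2\right\}.
\]
\end{enumerate}

\medskip

Part (1) with $n=2$ is Theorem C of \cite{CY23}, and part (3) for diagonal groups is Theorem D there. The range in (1) agrees with the Bergman range of \cite{HW23}. By contrast, the Bergman projection on a quotient of $\B^2$ is bounded for all $1<p<\infty$ (\cite{CM26}). Two new phenomena occur on the ball when $n\ge3$: the range is not determined by the integrability of $w^{1-\frac p2}$, and it is not monotone in the exponents $m_j$ (Remark \ref{new}).

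The main difficulty in Theorem C is that $w$ is not comparable to a product of powers of linear forms. One of its factors is unbounded near the reflecting hyperplanes and may vanish elsewhere. We control that factor by a Harnack type inequality for the vector fields dual to the basic invariants. The Shephard--Todd classification enters only through the facts (F1), (F2) in \S\ref{Secgroups} and the proof of Lemma \ref{cases}.

\medskip

Theorem A is proved in \S\ref{Secweight}. In \S\ref{Secgroups} we establish what is needed about reflection groups. The polydisc is treated in \S\ref{SecDn} and the ball in \S\ref{SecBn}.

\section{The Muckenhoupt criterion}\label{Secweight}

On the sphere we use the metric $d(\zeta,\eta)=|1-\ip\zeta\eta|^{1/2}$. Its balls $Q=Q_\delta(\eta)$ have measure $\approx\delta^{2n}$. We write $\avg_Q$ for the mean value over $Q$.

\begin{definition}
A weight $v$ belongs to $A_p(\Sp^{2n-1})$ if
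\[
\sup_Q\,(\avg_Qv)\big(\avg_Qv^{-\frac1{p-1}}\big)^{p-1}<\infty,
\]
and to the smaller class $A_1$ if $\avg_Qv\lesssim\inf_Qv$. It belongs to $A_p(\T^n)$ if almost all of its slices in each single variable belong to $A_p(\T)$, with a common bound.
\end{definition}

Let $S_X$ be the Szeg\H{o} projection of $X$. We use two known results. First, by \cite[Theorem B]{CY23}, $S_\Omega$ is $L^p$ bounded if and only if, for $v=w^{1-\frac p2}$,
\begin{equation}\label{weighted}
\|S_Xf\|_{L^p(v)}\le C\|f\|_{L^p(v)}\qquad\text{for all $G$-invariant }f\in L^2\cap L^p(v).
\end{equation}
Second, $S_X$ is bounded on $L^p(v)$ for every $v\in A_p(\Gamma_X)$. For the ball this is \cite[Theorem 1.1]{WW21}. For the polydisc it follows by applying \cite{HMW73} in each variable.

The operator $S_\Omega$ is self-adjoint, and $(w^{1-\frac p2})^{-\frac1{p-1}}=w^{1-\frac{p'}2}$. Hence all our statements are symmetric under $p\mapsto p'$, and they are trivial for $p=2$. From now on
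\[
p>2,\qquad s=\frac p2-1,\qquad w^{1-\frac p2}=w^{-s}.
\]

\begin{remark}\label{adm}
If $\log w\in L^1$, then $w$ is admissible; compare \cite[Theorems 4.5 and 5.1]{CY23}. Indeed, $\varphi=C-\frac12\log w$ is positive, lower semicontinuous and integrable when $C$ is large. For such $\varphi$, theorems of Rudin \cite[Theorem 2.4.2]{R69} and Aleksandrov \cite{Ale82,R86} give a holomorphic $f$ whose real part is the Poisson integral of $\varphi\sigma$ minus a singular measure. Then $f\in H^{1/2}(X)$ and $\operatorname{Re}f^*=\varphi$. Take $g=\exp(C-|G|^{-1}\sum_{\tau\in G}f\circ\tau)$. This applies to every orbit map, because $w^2$ is then real analytic.
\end{remark}

The next proof is the classical argument with two neighboring balls. They are placed so that the terms of the symmetrized kernel do not cancel.

\begin{proposition}\label{nec}
Let $X=\B^n$ with $n\ge1$, and let $v$ be $G$-invariant with $0<v<\infty$ almost everywhere. If \eqref{weighted} holds for bounded $f$, then $v\in A_p$, with a bound depending only on $C$, $p$, $n$ and $|G|$.
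\end{proposition}

\begin{proof}
Fix a large constant $A$, and let $Q=Q_\delta(\eta)$ with $\delta$ small. One of the intervals $[A^{2j}\delta^2,A^{2j+2}\delta^2)$, $0\le j\le|G|$, contains none of the numbers $|1-\ip\eta{\tau\eta}|$, $\tau\in G$. For this $j$ put $t=A^{2j+1}\delta^2$ and $Q'=e^{it}Q$. We take $\delta\le\delta_0$ so that $t\le1/A$.

Let $z\in Q'$ and $\zeta\in Q$, and apply the triangle inequality for $d$. If $|1-\ip\eta{\tau\eta}|<t/A$, then $1-\ip z{\tau\zeta}=-it(1+O(1/A))$. Otherwise $|1-\ip z{\tau\zeta}|\ge At/5$. The identity is of the first kind, so
\[
\sum_{\tau\in G}(1-\ip z{\tau\zeta})^{-n}=(-it)^{-n}\big(n_0+O(1/A)\big)
\]
with an integer $n_0\ge1$ independent of $z$ and $\zeta$. Apply \eqref{weighted} to $\sum_\tau f\circ\tau$, where $f\ge0$ is bounded and supported in $Q$. Since $t^n\approx\sigma(Q)$, this gives
\[
(\avg_Qf)^p\,v(Q')\lesssim\int_Qf^pv\,d\sigma .
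\]
In particular $v(Q')<\infty$. The same inequality holds with $Q$ and $Q'$ interchanged, and $f=\chi_{Q'}$ then gives $v(Q)\lesssim v(Q')$. Taking $f=\chi_Q\min(v^{-1/(p-1)},R)$ and letting $R\to\infty$, we get the $A_p$ bound on $Q$.

It follows that intersecting balls of radius $\delta_0/3$ have comparable $v$-measure, and likewise for $v^{-1/(p-1)}$. Chains of such balls give the bound when $\delta>\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Only the necessity on $\D^n$, $n\ge2$, remains. Write $z=(z_1,z')$ and $v=w^{-s}$. Let $G_1$ consist of the $\tau\in G$ with $(\tau z)'=z'$ for all $z$. It acts by rotations of $z_1$. The set
\[
\mathcal U=\{z\in\T^n:\ w(z)>0,\ (\tau z)'\ne z'\text{ for all }\tau\in G\setminus G_1\}
\]
is open, $G_1$-invariant and of full measure. Fix $a\in\T^{n-1}$ such that $D=\{z_1:(z_1,a)\in\mathcal U\}$ has full measure.

Let $\psi$ be smooth, $G_1$-invariant and supported in a compact set $K\subset D$. Let $\chi\ge0$ be a smooth function supported near $a$. Put
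\[
f_0=\psi(z_1)(z_2\cdots z_n)^N\chi(z'),\qquad f=\sum_{\tau\in G}f_0\circ\tau .
\]
As $N\to\infty$, we have $S_Xf_0=(S_\D\psi)(z_1)(z_2\cdots z_n)^N\chi(z')+o(1)$ uniformly. If $\supp\chi$ is small, then $\chi((\tau z)')=0$ for $z\in K\times\supp\chi$ and $\tau\notin G_1$. So $|S_Xf|\to|G_1|\,|S_\D\psi|\,\chi$ on that set. In \eqref{weighted}, let $N\to\infty$, shrink $\supp\chi$ to $a$, and let $K$ exhaust $D$. By the continuity of $v$ on $\mathcal U$,
\[
\|S_\D\psi\|_{L^p(v(\cdot,a))}\le C|G|\,\|\psi\|_{L^p(v(\cdot,a))}.
\]
Such $\psi$ are dense among the $G_1$-invariant functions in $L^p(v(\cdot,a))$, and $v$ is bounded below. Hence the inequality holds for all these functions. Proposition \ref{nec} with $n=1$ gives $v(\cdot,a)\in A_p(\T)$, uniformly in $a$. The other variables are treated alike.
\end{proof}

\section{Reflection groups}\label{Secgroups}

\subsection{Invariant coordinates}

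Our general references are \cite{LT09,OT92}. Let $W\subset U(n)$ be a finite reflection group and $\A_W$ the set of its reflecting hyperplanes. For $H\in\A_W$, let $\alpha_H$ be a unit normal, $\ell_H=\ip\cdot{\alpha_H}$, and $m_H$ the order of the cyclic group fixing $H$ pointwise. Let $V_W$ be the span of the $\alpha_H$, and $y_W$ the orthogonal projection of $y$ to $V_W$. Then $k_W=\dim V_W$ and $N_W=\sum(m_H-1)$. Irreducibility refers to the action on $V_W$. A \emph{parabolic subgroup} is the stabilizer of a vector. By Steinberg's theorem it is again a reflection group.

Let $P_1^W,\dots,P_{k_W}^W$ be homogeneous basic invariants on $V_W$, chosen separately for each irreducible component. We regard them as functions of $y_W$, and write $d_j\ge2$ for their degrees. Their Jacobian is a nonzero multiple of
\[
J_W=\prod_{H\in\A_W}\ell_H^{m_H-1}.
\]
For a $W$-stable set $\Orb\subset\A_W$, the polynomial $\Delta_\Orb=\prod_{H\in\Orb}\ell_H^{m_H}$ is invariant. It divides every invariant polynomial that vanishes on all $H\in\Orb$.

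Let $\partial_j^W=\partial/\partial P_j^W$. This is a rational vector field on $V_W$, and $J_W\partial_j^W$ is polynomial. We write $\xi^W=(\partial^W_1,\dots,\partial^W_{k_W})$, so that $\xi^Wf$ and $\ip{\xi^W}v=\xi^W\ip\cdot v$ take values in $\C^{k_W}$. If $U$ is parabolic and $f$ depends only on $y_U$, then
\begin{equation}\label{chain}
\xi^Wf=\sum_j(\partial_j^Uf)\,\xi^WP_j^U .
\end{equation}
The \emph{invariant coordinates} of $W$ on a subspace $V\supset V_W$ are the $P_j^W$ together with orthonormal linear coordinates on $V\ominus V_W$.

\begin{lemma}\label{local}
Let $U$ be the stabilizer in $W$ of $z\in V$. Let $P$ be an orbit map of $W$ on $V$, and $q$ the invariant coordinates of $U$ on $V$. Then $P=\Psi\circ q$, where $\Psi$ is polynomial and biholomorphic near $q(z)$. Consequently $h_U\le h_W$, and $\xi^Wf$ is holomorphic near $z$ for every $U$-invariant polynomial $f$.
\end{lemma}

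\begin{proof}
The polynomial map $\Psi$ exists because $P$ is $U$-invariant. Its Jacobian at $q(y)$ is a nonzero multiple of $J_W(y)/J_U(y)$, which does not vanish at $z$. So $\Psi$ involves every $q_i$, whence $h_U\le h_W$. Near $z$, a polynomial in $q$ is a holomorphic function of $P$.
\end{proof}

Let $W$ be irreducible of rank $k$, and put $c_W=\frac1k\sum m_H$. By Schur's lemma, for $y\in V_W$,
\begin{equation}\label{schur}
\sum_{H}m_H|\ell_H(y)|^2=c_W|y|^2,\qquad\sum_H(m_H-1)|\ell_H(y)|^2=\frac{N_W}k|y|^2 .
\end{equation}
The group $W$ is \emph{well-generated} if $k$ reflections generate it. We quote two facts.

\begin{enumerate}[(F1)]
\item If $W$ is well-generated, then so are its parabolic subgroups, and $\Delta_{\A_W}$ is, up to a scalar, monic of degree $k$ in the basic invariant of largest degree (\cite[Theorem 2.4 and Lemma 2.7]{Bes15}). Hence $h_W=c_W$.
\item The other irreducible groups are $G(r,e,k)$ with $1<e<r$ and $k\ge2$, the rank two groups $G_7$, $G_{11}$, $G_{12}$, $G_{13}$, $G_{15}$, $G_{19}$, $G_{22}$, and $G_{31}$. They satisfy $h_W<c_W$. In fact $h_W=r(k-1)$ and $c_W=h_W+r/e$ in the first family. For the rest, $(h_W,c_W)$ is $(12,18)$, $(24,36)$, $(8,12)$, $(12,18)$, $(24,30)$, $(60,90)$, $(20,30)$, $(24,30)$, respectively.
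\end{enumerate}

\subsection{An inequality for parabolic subgroups}

The operator $\sum(1-\tau)$ used in the next proof is the $W$-Laplacian of \cite{CD22}.

\begin{lemma}\label{ineq}
If $Y$ is a proper irreducible parabolic subgroup of an irreducible group $W$, then
\[
\frac{2N_Y}{k_Y}<\frac{2N_W+2-h_W}{k_W}.
\]
\end{lemma}

\begin{proof}
Let $k=k_W$. By \eqref{schur}, $N_Y/k_Y$ increases with $Y$. Since $W$ is irreducible, some $\alpha_H$ is neither in $V_Y$ nor orthogonal to it, and adjoining it gives an irreducible parabolic subgroup of rank $k_Y+1$. So we may assume $k_Y=k-1$.

Let $z$ be a unit vector in $V_W\ominus V_Y$. For $H\in\mathcal B:=\A_W\setminus\A_Y$ put $\gamma_H=1-|\ell_H(z)|^2<1$. Summing \eqref{schur} over an orthonormal basis of $V_Y$ gives
\[
D:=\sum_{\mathcal B}m_H\gamma_H=(k-1)(c_W-c_Y),\qquad\sum_{\mathcal B}(m_H-1)\gamma_H=(k-1)\Big(\frac{N_W}k-\frac{N_Y}{k_Y}\Big).
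\]
We claim that $D\ge c_Y-1$. Granting this, $k(c_W-c_Y)\ge c_W-1\ge h_W-1$. Since $2(m_H-1)\ge m_H$, we get
\[
\frac{2N_W}k-\frac{2N_Y}{k_Y}\ge c_W-c_Y\ge\frac{h_W-1}k,
\]
which proves the lemma.

To prove the claim, choose $H\in\mathcal B$ with $\gamma=\gamma_H>0$ maximal. Let $O$ be the $Y$-orbit of the vector $\alpha=\alpha_H$, and $t=|O|$. All vectors of $O$ have the same nonzero inner product with $z$, so they define $t$ distinct hyperplanes in $\mathcal B$. Join $\beta\in O$ to $\tau\beta$ for each reflection $\tau\in Y$ that moves $\beta$. This graph is simple, because a unitary reflection is determined by a vector that it moves and the image of that vector. By \eqref{schur}, $\sum_\tau(1-\tau)=c_Y$ on $V_Y$. Thus $\beta\mapsto\beta_Y$ is an eigenfunction of the graph Laplacian with eigenvalue $c_Y$. The Laplacian eigenvalues of a simple graph on $t$ vertices are at most $t$. Hence $c_Y\le t$.

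We may assume $D<c_Y$. Then $m_H\gamma t\le D$ gives $m_H\gamma<1$. Also, by \eqref{schur} at $z$,
\[
m_Ht\le\sum_{H'\in\mathcal B}m_{H'}=D+c_W=D+c_Y+\frac D{k-1}<3c_Y .
\]
So $m_H=2$ and $\gamma<\frac12$. For $\beta\in O\setminus\{\alpha\}$ we have $\ip\beta\alpha=1-\gamma+\gamma\omega$ with $|\omega|\le1$ and $\omega\ne1$. Therefore $|1-2\ip\beta\alpha|<1$. The unit normal $\beta-2\ip\beta\alpha\alpha$ has inner product $(1-2\ip\beta\alpha)\ip\alpha z$ with $z$. By the maximality of $\gamma$ this must vanish, so $\ip\beta\alpha=\frac12$. The mean of $O$ is $\ip\alpha zz$, and pairing it with $\alpha$ gives $1-\gamma=\frac{t+1}{2t}$. Hence $D\ge2\gamma t=t-1\ge c_Y-1$.
\end{proof}

\subsection{Derivatives along a hyperplane}

The field dual to the invariant of largest degree is Saito's primitive vector field (\cite{Sai93}). Its transversality to the discriminant is a basic tool in \cite{Bes15}. We need a quantitative version, also for groups that are not well-generated.

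\begin{definition}
Let $W$ be irreducible, $H\in\A_W$, and $\Orb$ the orbit of $H$. Let $\mathcal Z_W(H)$ be the set of irreducible rank two parabolic subgroups $Z$ of $W$ with $H\in\A_Z$. We call $H$ \emph{balanced} in $W$ if
\[
\sum_{Z\in\mathcal Z_W(H)}(h_Z-m_H)=h_W-m_H .
\]
We call $H$ \emph{transversal} in $W$ if $\Delta_\Orb$, as a polynomial in the $P_j^W$, involves an invariant of degree $h_W$.
\end{definition}

\begin{lemma}\label{poles}
Let $W$ be irreducible of rank at least two, and let $H$ be balanced and transversal in $W$. Then there are an index $i$ and a constant $c>0$ such that
\[
|\partial_i^W\ell_H^{m_H}(y)|=c\prod_{Z\in\mathcal Z_W(H)}|y_Z|^{m_H-h_Z}
\]
at all $y\in H$ where no $y_Z$ vanishes.
\end{lemma}

\begin{proof}
Write $m=m_H$. Let $P_i^W$ have degree $h_W$ and occur in $\Delta_\Orb$, and let $\phi$ be the restriction of $\partial_i^W\ell_H^m$ to $H$. If no $y_Z$ vanishes, then all hyperplanes through $y$ other than $H$ are orthogonal to $H$. So $\ell_H^m$ is invariant under the stabilizer of $y$, and $\phi$ is holomorphic at $y$ by Lemma \ref{local}. The invariant $\partial_i^W\Delta_\Orb$ is nonzero and of lower degree than $\Delta_\Orb$, so it does not vanish identically on $H$. There it equals $\phi\,\Delta_\Orb/\ell_H^m$. Hence $\phi\not\equiv0$.

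Let $t_Z$ be a linear form on $H$ with $|t_Z(y)|=|y_Z|$. A generic point of $\{t_Z=0\}$ has stabilizer $Z$. Near it, apply \eqref{chain} with $U=Z$. The factors $\partial_i^WP_j^Z$ are holomorphic, and by homogeneity $\partial_j^Z\ell_H^m$ is a multiple of $t_Z^{m-d_j}$ on $H$. Hence $\phi\prod_Zt_Z^{h_Z-m}$ is holomorphic on $H$ outside a set of codimension two, and so on all of $H$. It is homogeneous of degree $0$ because $H$ is balanced. It is therefore a nonzero constant.
\end{proof}

\begin{lemma}\label{cases}
Let $W=Y_1\supseteq Y_2\supseteq\dots\supseteq Y_a=Y$ be irreducible parabolic subgroups of $W$, with $Y\ne W$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item $h_Y=2$.
\item Some $H\in\A_Y$ is transversal in $W$ and balanced in every $Y_b$.
\item $\A_Y=\{H\}$. For the $W$-orbit $\Orb$ of $H$, the polynomial $\Delta_\Orb$ is a multiple of one of the $P_j^W$, and any two members of $\Orb$ belong to a common irreducible rank two parabolic subgroup.
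\end{enumerate}
\end{lemma}

\begin{proof}
In rank at most two every hyperplane is balanced.

\emph{Well-generated groups.} Evaluate the first identity of \eqref{schur} at $\alpha_H$, and group the other hyperplanes by the plane their normals span with $\alpha_H$. This gives $c_W-m_H=\sum_Z(c_Z-m_H)$. By (F1), every $H$ is balanced in $W$ and in each $Y_b$ to which it belongs. Each factor $\Delta_\Orb$ of the monic polynomial $\Delta_{\A_W}$ has constant leading coefficient and positive degree in the top invariant. So every $H$ is transversal, and (ii) holds.

\emph{Rank two.} Here $\A_Y=\{H\}$. If $H$ is transversal, (ii) holds. Otherwise $\Delta_\Orb$ is a multiple of a power of the invariant $P_1^W$ of lower degree. Then $P_1^W$ vanishes on $H$ and is divisible by $\Delta_\Orb$, so (iii) holds.

\emph{The groups $G(r,e,k)$ with $1<e<r$ and $k\ge3$.} We take as basic invariants the first $k-1$ elementary symmetric functions of the $z_j^r$, and $(z_1\cdots z_k)^{r/e}$. The irreducible parabolic subgroups are groups $G(r,e,j)$ acting on $j$ coordinates, and conjugates of symmetric groups. If $Y=G(r,e,1)$, then $\Orb$ is the set of coordinate hyperplanes, and (iii) holds. Otherwise $\A_Y$ contains a hyperplane $H=\{z_i=\omega z_l\}$. It is transversal, since the discriminant $\prod_{i<l}(z_i^r-z_l^r)^2$ involves the elementary symmetric function of order $k-1$. It is balanced in symmetric groups by the first case. In $G(r,e,j)$, $j\ge2$, it belongs to one subgroup $G(r,e,2)$ and to $r(j-2)$ subgroups of type $A_2$. As
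\[
(r-2)+r(j-2)=r(j-1)-2,
\]
it is balanced there too. So (ii) holds.

\emph{The group $G_{31}$} (see \cite[Appendix C]{OT92}). Its degrees are $8,12,20,24$. Its reflections have order two and are all conjugate. Its proper irreducible parabolic subgroups are of types $A_1$, $A_2$, $A_3$, $G(4,2,2)$, $G(4,2,3)$. Its hyperplanes are the $28$ hyperplanes of $G(4,2,4)$ and the $32$ with normals $\frac12(1,i^{j_1},i^{j_2},i^{j_3})$, $j_1+j_2+j_3$ even. Thus $\{z_1=0\}$, and so every hyperplane, belongs to $3$ subgroups $G(4,2,2)$ and to $16$ of type $A_2$. Since $3\cdot2+16=24-2$, it is balanced in $W$.

The number $24$ is regular, because it divides one degree and one of the codegrees $0,12,16,28$ (see \cite[Theorem 1.9]{Bes15}). At a corresponding regular eigenvector the three lower invariants vanish and $\Delta_{\A_W}$ does not. So every hyperplane is transversal. If $k_Y=1$, then (i) holds. If $k_Y\ge2$, choose any $H\in\A_Y$, subject to one condition: if a group $G(4,2,3)$ occurs in the chain, $H$ is not one of its coordinate hyperplanes. By the previous cases, $H$ satisfies (ii).
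\end{proof}

\section{Quotient domains of the polydisc}\label{SecDn}

Let $G$ be a finite reflection group preserving $\D^n$. Its elements are monomial matrices. A reflection in $G$ is either diagonal, or of order two with hyperplane $\{z_i=\omega z_j\}$, $|\omega|=1$. If the transpositions $(ij)$ and $(jl)$ are induced by reflections, then so is $(il)$, by conjugation. Hence such a hyperplane exists for $i\ne j$ exactly when the axes $i$ and $j$ lie in the same orbit.

\begin{lemma}\label{torus}
On $\T^n$ one has $w\approx|J_G|$.
\end{lemma}

\begin{proof}
It suffices to work near one point, which we may rotate to $(1,\dots,1)$. Its stabilizer $W$ is a product of symmetric groups acting on blocks of coordinates. Write $z_j=e^{i\theta_j}$, and let $q(\theta)$ consist of the elementary symmetric functions of the $\theta_j$ in each block. The map $\theta\mapsto z$ is a local biholomorphism commuting with $W$. So Lemma \ref{local} gives $\Phi=\Psi\circ q(\theta)$ with $\Psi$ locally biholomorphic. The map $q$ sends $\R^n$ to $\R^n$, and $\Psi$ changes $n$-dimensional area by a factor $\approx1$. Hence $w\approx|\det Dq(\theta)|\approx|J_W(z)|\approx|J_G(z)|$.
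\end{proof}

The sufficiency below follows the one-variable method of \cite{CKY20,HW23,CY23}.

\begin{proof}[Proof of Theorem B]
By Theorem A, we must show that $w^{-s}\in A_p(\T^n)$ if and only if $s(b-1)<1$. If $b=1$, then $w\approx1$. Let $b\ge2$. Up to a factor independent of $z_i$, Lemma \ref{torus} gives
\[
w\approx\prod_j\phi_j,\qquad\phi_j=\prod_{\omega\in R_{ij}}|z_i-\omega z_j|.
\]
Here $j$ runs over the other axes in the orbit of $i$, and the sets $R_{ij}\subset\T$ are finite and nonempty.

Suppose $s(b-1)<1$. As a function of $z_i$, each $\phi_j^{-s(b-1)}$ is in $A_1(\T)$, with a bound independent of $z_j$ by rotation. There are at most $b-1$ factors. By H\"older's inequality, $\prod_j\phi_j^{-s}$ is uniformly in $A_1(\T)$.

Conversely, suppose $w^{-s}\in A_p(\T^n)$, and take $i$ in an orbit of size $b$. Apply the $A_p$ condition on the whole circle in $z_i$. Let the other variables tend to a point at which every $\phi_j$ vanishes for $z_i=1$. By Fatou's lemma, $|z_i-1|^{-s(b-1)}$ is integrable near $1$. So $s(b-1)<1$.
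\end{proof}

\section{Quotient domains of the ball}\label{SecBn}

Let $G\subset U(n)$ be a finite reflection group and $\kappa=\kappa(G)$. By Theorem A, we must show that $w^{-s}\in A_p(\Sp^{2n-1})$ if and only if $s\kappa<2$.

\subsection{The density function and the necessary condition}

For a reflection group $W$ and $y\in V_W$, put
\[
F^W(y)=\ip{\xi^W(y)}y,\qquad u_W=|J_W|^2(1+|F^W|).
\]
The entry $F_j^W$ is homogeneous of degree $2-d_j$ under positive dilations. It is not identically zero, since its antiholomorphic gradient is $\partial_j^W$. The function $J_WF_j^W$ is a polynomial in $y$ and $\bar y$.

\begin{lemma}\label{model}
Let $z_0\in\Sp^{2n-1}$ have stabilizer $W$. Near $z_0$ one has $w(z)\approx u_W(z_W)$. For $\eta$ near $z_0$, small $\delta$, and $f\ge0$ on $V_W$,
\[
\avg_{Q_\delta(\eta)}f(z_W)\lesssim\avg_{B(\eta_W,2\delta)}f,\qquad\avg_{Q_\delta(z_0)}f(z_W)\gtrsim\avg_{B(0,\delta/2)}f,
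\]
where $B$ denotes Euclidean balls in $V_W$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} we may replace $\Phi$ by the invariant coordinates $q$ of $W$ on $\C^n$. The restriction of an invertible real linear map $L$ to the hyperplane with unit normal $z$ has Jacobian $|\det L|\,|(L^t)^{-1}z|$. For $L=Dq(z)$ this is a constant multiple of
\[
|J_W(z)|^2\big(|F^W(z_W)|^2+|z-z_W|^2\big)^{1/2},
\]
and $|z-z_W|\approx1$ near $z_0$.

Next write $z=y+\sqrt{1-|y|^2}\,\zeta$, with $y\in V_W$ and $\zeta$ in the unit sphere of $V_W^\perp$. For small $y$, the measure $\sigma$ is comparable to the product measure. If $z\in Q_\delta(\eta)$, then $|y-\eta_W|<2\delta$. For fixed $y$, the corresponding $\zeta$ form a set of $d$-diameter $\lesssim\delta$, and so of measure $\lesssim\delta^{2(n-k_W)}$. If $\eta=z_0$ and $|y|<\delta/2$, this set contains all $\zeta$ with $d(\zeta,z_0)<\delta/2$.
\end{proof}

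\begin{proposition}\label{necessary}
If $w^{-s}\in A_p$, then $s\kappa<2$.
\end{proposition}

\begin{proof}
Let $W$ be a nontrivial stabilizer, and put $\rho=2N_W+2-h_W$. As $\delta\to0$, the function $\delta^{-\rho}u_W(\delta y)$ tends almost everywhere to a positive function $u_\infty$, homogeneous of degree $\rho$. If $h_W=2$, then $u_\infty=u_W$. Otherwise
\[
u_\infty=|J_W|^2\Big(\sum_{d_j=h_W}|F_j^W|^2\Big)^{1/2}.
\]
By Lemma \ref{model}, $u_W^{-s}$ satisfies the $A_p$ condition uniformly on the balls $B(0,\delta)$ for small $\delta$. After rescaling, Fatou's lemma shows that $u_\infty^{-s}$ is integrable near $0$. Hence $s\rho<2k_W$.

Let $Y$ be a component of $W$ with $h_Y<h_W$. Then $u_\infty$ is $|J_Y|^2$ times a function independent of $y_Y$. By Fubini's theorem $|J_Y|^{-2s}$ is locally integrable, so $2sN_Y<2k_Y$.
\end{proof}

\subsection{A Harnack type inequality}

We now work with sequences, whose index is suppressed. Constants are independent of the index, finitely many terms may be discarded, and $\varrho\gg\varrho'$ means $\varrho/\varrho'\to\infty$. The hierarchy of scales in the next proof is a metric form of the nested sets of De Concini and Procesi \cite{DP95}.

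\begin{proposition}\label{harnack}
Let $U$ be a parabolic subgroup of a nontrivial reflection group $W$. Let $x\in V_W\ominus V_U$ and $\delta>0$ be sequences tending to $0$, with $|\ell_H(x)|\gg\delta$ for all $H\in\A_W\setminus\A_U$. Let $\xi=\xi^W$, let $q$ be the invariant coordinates of $U$ on $V_W$, and put
\[
E=|\ip\xi x|+\sum_i\delta^{2-\deg q_i}|\xi q_i|.
\]
Then, along a subsequence,
\[
\sup_{B(x,3\delta)}E\lesssim\inf_{B(x,3\delta)}E\qquad\text{and}\qquad\sup_{B(x,3\delta)}E\lesssim\delta^{2-h_W}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: scales.} Along a subsequence there are scales
\[
1=\varrho_0\gg\varrho_1\gg\dots\gg\varrho_L=\delta
\]
such that $\varrho_1,\dots,\varrho_{L-1}$ are exactly the orders of magnitude of the numbers $|\ell_H(x)|$, $H\notin\A_U$. The hyperplanes with $|\ell_H(x)|\lesssim\varrho_a$ are those of a parabolic subgroup $W_a$, and $W=W_1\supset\dots\supset W_L=U$. We may assume that each $x_{W_a}/\varrho_a$ converges. For $a<L$ the limit has stabilizer $W_{a+1}$ in $W_a$.

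Fix $C\ge3$ with $|x_{W_a}|\le C\varrho_a/2$ for all $a$, and let $B_a=B(x,C\varrho_a)$. For a component $Y$ of $W_a$ and $b\le a$, let $Y_b$ be the component of $W_b$ containing $Y$. Put
\[
R_a^Y=\sum_j\varrho_a^{-d_j}|\xi P_j^Y|,\qquad\Lambda_a^Y=\sup_{B_a}R_a^Y,\qquad\lambda_a^Y=\prod_{b=1}^a\Big(\frac{\varrho_{b-1}}{\varrho_b}\Big)^{h_{Y_b}}.
\]
Only hyperplanes of $W_a$ meet $B(x,2C\varrho_a)$, so the $\xi P_j^Y$ are holomorphic there.

\emph{Step 2: general estimates.} Let $a<L$. Let $f$ be a $W_{a+1}$-invariant homogeneous polynomial of degree $d$ that depends only on $y_Y$. By Lemma \ref{local}, $\partial_j^Yf$ is holomorphic near $\lim x_Y/\varrho_a$, and it is homogeneous of degree $d-d_j$. So \eqref{chain} gives $|\xi f|\lesssim\varrho_a^d\Lambda_a^Y$ on $B(x,c\varrho_a)$, for a small fixed $c$. With Cauchy's estimates we obtain, for $b>a$,
\begin{equation}\label{cauchy}
\sup_{B_b}|\xi f|\lesssim\varrho_a^d\Lambda_a^Y,\qquad\osc_{B_b}\xi f\lesssim\varrho_b\varrho_a^{d-1}\Lambda_a^Y .
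\end{equation}
Apply this at level $a-1$ to the basic invariants of a component $Y$ of $W_a$, where $2\le a\le L$. It gives
\begin{equation}\label{step}
\Lambda_a^Y\lesssim\Big(\frac{\varrho_{a-1}}{\varrho_a}\Big)^{h_Y}\Lambda_{a-1}^{Y_{a-1}},\qquad\osc_{B_a}R_a^Y\lesssim\Big(\frac{\varrho_{a-1}}{\varrho_a}\Big)^{h_Y-1}\Lambda_{a-1}^{Y_{a-1}} .
\end{equation}
For $a=1$ we have $R_1^Y=\sum_j\varrho_1^{-d_j}$. By induction,
\begin{equation}\label{upper}
\Lambda_a^Y\lesssim\lambda_a^Y\le\varrho_a^{-h_W}.
\end{equation}

Next, $P_j^Y$ is a weighted homogeneous polynomial in the invariant coordinates of $U$ on $V_{W_a}$. On $B_L$, such a coordinate of degree $d$ is $O(\varrho_a^d)$. Hence $R_a^Y\lesssim\sum_i\varrho_a^{-\deg q_i}|\xi q_i|$ there. Since $\varrho_a\ge\delta$,
\begin{equation}\label{down}
\delta\varrho_aR_a^Y\lesssim E\qquad\text{on }B_L .
\end{equation}

\emph{Step 3: a lower bound at each scale.} Let $\Sigma_a$ be the maximum of $\varrho_b\Lambda_b^{Y'}$ over $b<a$ and the components $Y'$ of $W_b$, with $\Sigma_1=0$. We claim that
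\begin{equation}\label{key}
\Lambda_a^Y\lesssim\inf_{B_a}R_a^Y+\frac{\Sigma_a}{\varrho_a}.
\end{equation}
If $Y=Y_1$, then $R_a^Y$ is constant. Otherwise apply Lemma \ref{cases} to the chain $Y_1\supseteq\dots\supseteq Y_a$.

In case (i), the claim follows from the oscillation bound in \eqref{step}.

In case (ii), write $m=m_H$. Fix a small $y^0\in H\cap V_Y$ lying on no other hyperplane of $Y$, and let $y=x-x_Y+\varrho_ay^0$. Then $y\in H\cap B_a$. For $Z\in\mathcal Z_{Y_1}(H)$ we have $|y_Z|\approx\varrho_b$, where $b\le a$ is the last index with $Z\subset Y_b$. We use Lemma \ref{poles} for $Y_1$, and then the fact that $H$ is balanced in each $Y_b$:
\[
|\xi\ell_H^m(y)|\gtrsim\prod_{b=1}^a\ \prod_{Z\in\mathcal Z_{Y_b}(H)}\Big(\frac{\varrho_{b-1}}{\varrho_b}\Big)^{h_Z-m}=\prod_{b=1}^a\Big(\frac{\varrho_{b-1}}{\varrho_b}\Big)^{h_{Y_b}-m}=\varrho_a^m\lambda_a^Y .
\]
On the other hand, \eqref{chain} and homogeneity give $|\xi\ell_H^m(y)|\lesssim\varrho_a^mR_a^Y(y)$. So $R_a^Y(y)\gtrsim\lambda_a^Y$. By \eqref{step} and \eqref{upper}, the oscillation of $R_a^Y$ on $B_a$ is $o(\lambda_a^Y)$. Hence $\inf_{B_a}R_a^Y\gtrsim\lambda_a^Y\gtrsim\Lambda_a^Y$.

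In case (iii), we may take $P_1^Y=\ell_H^m$. Every member of $\Orb\cap\A_{W_b}$ belongs to $\A_{Y_b}$. In particular $\Orb\cap\A_{W_a}=\{H\}$. Thus
\[
\Delta_\Orb=\ell_H^m\,\pi,\qquad\pi=\pi_1\cdots\pi_{a-1},\qquad\pi_b=\frac{\Delta_{\Orb\cap\A_{W_b}}}{\Delta_{\Orb\cap\A_{W_{b+1}}}} .
\]
The polynomial $\pi_b$ is $W_{b+1}$-invariant and depends only on $y_{Y_b}$. On $B_a$ it satisfies $|\pi_b|\approx\varrho_b^{\deg\pi_b}$. By \eqref{cauchy}, $|\xi\pi/\pi|\lesssim\max_{b<a}\Lambda_b^{Y_b}\le\Sigma_a/\varrho_a$ on $B_a$. Since $|\ell_H|\lesssim\varrho_a$ there,
\[
R_a^Y=\varrho_a^{-m}\Big|\frac{\xi\Delta_\Orb}\pi-\ell_H^m\frac{\xi\pi}\pi\Big|=\varrho_a^{-m}\frac{|\xi\Delta_\Orb|}{|\pi|}+O\Big(\frac{\Sigma_a}{\varrho_a}\Big).
\]
The vector $\xi\Delta_\Orb$ is constant, and $|\pi|\approx|\pi(x)|$ on $B_a$. This proves \eqref{key}.

\emph{Step 4: conclusion.} By \eqref{down}, \eqref{key} and induction on $a$,
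\begin{equation}\label{all}
\delta\varrho_a\Lambda_a^Y\lesssim\inf_{B_L}E\qquad\text{for all $a\le L$ and all $Y$}.
\end{equation}
For $a=L$ this bounds the terms of $E$ that come from the $P_j^U$.

The space $V_W\ominus V_U$ is the orthogonal sum of the spaces $V_Y\cap V_{W_{a+1}}^\perp$, over $a<L$ and the components $Y$ of $W_a$. For a unit vector $v$ in one of them, \eqref{cauchy} gives
\[
\sup_{B_L}|\ip\xi v|\lesssim\varrho_a\Lambda_a^Y,\qquad\osc_{B_L}\ip\xi v\lesssim\delta\Lambda_a^Y .
\]
The component of $x$ in that space has length $\lesssim\varrho_a$. So \eqref{all} bounds the terms of $E$ with $q_i$ linear, and also the oscillation of $\ip\xi x$. This proves $\sup_{B_L}E\lesssim\inf_{B_L}E$. The same estimates and \eqref{upper} give $\sup_{B_L}E\lesssim\max\varrho_a^2\Lambda_a^Y\lesssim\delta^{2-h_W}$.
\end{proof}

\subsection{The sufficient condition}

\begin{proposition}\label{sufficient}
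If $s\kappa<2$, then $w^{-s}\in A_1(\Sp^{2n-1})$.
\end{proposition}

\begin{proof}
We must bound $(\sup_Qw)^s\avg_Qw^{-s}$. As $w$ is bounded, it suffices to do so for small balls. It is therefore enough to show that every sequence $Q_\delta(\eta)$ with $\delta\to0$ has a subsequence along which this quantity is bounded.

We may assume $\eta\to z_0$. Let $W$ be the stabilizer of $z_0$. If $W$ is trivial, then $w\approx1$ near $z_0$. Otherwise $\kappa\ge2$, because a parabolic subgroup of rank one contributes $m_H$ to \eqref{kappa}. So $s<1$.

Along a subsequence, each $|\ell_H(\eta)|/\delta$ is bounded or tends to infinity. The hyperplanes for which it is bounded are those of a parabolic subgroup $U$ of $W$. Put $x=\eta_W-\eta_U$. After multiplying $\delta$ by a constant, Lemma \ref{model} allows us to replace $w$ by $u_W$ and $Q$ by $B=B(x,\delta)\subset V_W$. Proposition \ref{harnack} applies, and we keep its notation. Write
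\[
F=F^W,\qquad h=h_W,\qquad M=1+\sup_{3B}E\lesssim\delta^{2-h}.
\]
On $B$ the factor $|J_W/J_U|$ is comparable to its value at $x$. It is thus enough to prove
\begin{align}
\sup_B|J_U|^2(1+|F|)&\lesssim\delta^{2N_U}M,\label{goal1}\\
\avg_B|J_U|^{-2s}(1+|F|)^{-s}&\lesssim(\delta^{2N_U}M)^{-s}.\label{goal2}
\end{align}
We have
\[
F(y)=\ip\xi x+\ip\xi{y-x-y_U}+\sum_jF_j^U(y_U)\,\xi P_j^U .
\]
On $B$ we have $|y_U|<\delta$, so $|J_U|^2|F_j^U|\lesssim\delta^{2N_U+2-d_j}$. This gives \eqref{goal1}. We prove \eqref{goal2} in three steps.

\emph{Step 1: a model integral.} Let $Y$ be an irreducible parabolic subgroup of $W$. By Lemma \ref{ineq} and \eqref{kappa}, every proper irreducible parabolic subgroup $Y'$ of $Y$ satisfies $sN_{Y'}<k_{Y'}$. It follows by induction on the rank that $|J_Y|^{-2s}$ is integrable over the unit sphere of $V_Y$. Indeed, near a nonzero point, $|J_Y|$ is comparable to a product of functions $|J_{Y'}|$ of separate variables. Each $|J_{Y'}|^{-2s}$ is locally integrable, by the induction hypothesis and polar coordinates.

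Call a component $Y$ of $U$ \emph{critical} if $\beta_Y:=2sN_Y-2k_Y\ge0$. By the preceding paragraph, a critical $Y$ is a component of $W$. By the second term in \eqref{kappa}, it has $h_Y=h$. Define
\[
\Theta(y)=\max_{Y\text{ critical}}|y_Y|^{2-h}
\]
if there is a critical component, and $\Theta=M$ otherwise. We claim that
\begin{equation}\label{modelint}
\avg_{2B}|J_U|^{-2s}\Theta^{-s}\lesssim(\delta^{2N_U}M)^{-s}.
\end{equation}
If there is no critical component, this follows from polar coordinates in each $V_Y$. Otherwise the product of the critical components is itself the stabilizer of a point of the sphere. The first term in \eqref{kappa}, applied to it, gives $\sum\beta_Y<s(h-2)$, the sum being over the critical $Y$. Choose $\e_Y>\beta_Y$ with $\sum\e_Y=s(h-2)$. Then $\Theta^{-s}\le\prod|y_Y|^{\e_Y}$. Polar coordinates bound the left side of \eqref{modelint} by a multiple of $\delta^{-2sN_U+s(h-2)}$. As $M\lesssim\delta^{2-h}$, the claim follows.

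\emph{Step 2: where $F$ is small, its gradient is large.} For $y\in3B$ outside the hyperplanes, define a norm on $V_W$ and a function $T$ by
\[
\|v\|_y=\frac{|v|}\delta+\sum_{H\in\A_U}\frac{|\ell_H(v)|}{|\ell_H(y)|},\qquad T(y)=\sup_{\|v\|_y\le1}|\ip{\xi(y)}v|.
\]
We test $T$ with three kinds of vectors.

The vector $v=y-x$ has $\|v\|_y\lesssim1$, so $|\ip\xi x|\lesssim|F|+T$. The vectors $v\in V_W\ominus V_U$ give $\delta|\xi q_i|\le T$ for the linear $q_i$. Finally, let $Y$ be a component of $U$, and let $v\in V_Y$ be the vector with $dP_j^Y(y)=\ip\cdot v$. For $H\in\A_Y$, the derivative of $P_j^Y$ in the direction $\alpha_H$ vanishes on $H$, by invariance. Hence $|\ell_H(v)|\lesssim|\ell_H(y)||y_Y|^{d_j-2}$. Also $|v|\lesssim\delta|y_Y|^{d_j-2}$, and $\ell_H(v)=0$ for the other $H\in\A_U$. Therefore
\begin{equation}\label{test}
|y_Y|^{2-d_j}|\xi P_j^Y(y)|\lesssim T(y).
\end{equation}

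Since $|y_Y|\le3\delta$, these three bounds give $E\lesssim|F|+T$. By Proposition \ref{harnack}, $M\lesssim1+|F|+T$ on $3B$. If $Y$ is critical, then $P_j^Y$ is one of the basic invariants of $W$. So $|\xi P_j^Y|=1$, and \eqref{test} gives $|y_Y|^{2-h}\lesssim T$. In every case,
\begin{equation}\label{dichotomy}
\Theta\lesssim1+|F|+T\qquad\text{on }3B .
\end{equation}

\emph{Step 3: averaging.} For $y\in2B$ outside the hyperplanes, let $K_y=\{y+v:\|v\|_y<\frac12\}\subset3B$. On $K_y$, each $|\ell_H|$ with $H\in\A_U$ is within a factor $2$ of its value at $y$. So $|J_U|$, $\Theta$ and the norms $\|\cdot\|_{y'}$ are comparable on $K_y$ to their values at $y$. By John's theorem, a complex affine change of variables places $K_y$ between two balls of radii $\approx1$ centered at $0$.

Note that $\ip{\xi(y')}v=\sum_i\bar v_i\,\partial F/\partial\bar y_i\,(y')$. Let $\e$ be small, and suppose that $1+|F|<\e\Theta(y)$ at a point of $K_y$. By \eqref{dichotomy}, $T\gtrsim\Theta(y)$ at that point. Thus, in the new variables, the real or imaginary part $f$ of some entry of $F$ has a real partial derivative of size $\gtrsim\Theta(y)$ there. On each line parallel to the corresponding axis, $f$ is a rational function of bounded degree. It therefore has a bounded number of intervals of monotonicity. On each of them, the set where $|f|<\e\Theta(y)$ and $|f'|\gtrsim\Theta(y)$ has length $\lesssim\e$. By Fubini's theorem,
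\[
\big|\{y'\in K_y:\ 1+|F(y')|<\e\Theta(y)\}\big|\lesssim\e|K_y| .
\]
Since $s<1$, it follows that
\begin{equation}\label{cell}
\avg_{K_y}|J_U|^{-2s}(1+|F|)^{-s}\lesssim|J_U(y)|^{-2s}\Theta(y)^{-s}.
\end{equation}

If $y'\in B$ and $\|y-y'\|_{y'}<\frac14$, then $y\in2B$, $y'\in K_y$ and $|K_y|\approx|K_{y'}|$. Fubini's theorem now gives $\int_Bf\lesssim\int_{2B}(\avg_{K_y}f)\,dy$ for every $f\ge0$. Together with \eqref{cell} and \eqref{modelint}, this proves \eqref{goal2}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A and Propositions \ref{necessary} and \ref{sufficient}, the projection is bounded for $p>2$ exactly when $(\frac p2-1)\kappa<2$. The lower endpoint follows by duality.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary D]
Part (1) is Theorem B with $b=n$.

For (2), the group $S_n$ is the stabilizer of $(1,\dots,1)/\sqrt n$. It has $k_W=n-1$, $2N_W=n(n-1)$ and $h_W=n$, so it contributes $n-1+\frac1{n-1}$ to \eqref{kappa}. Every other stabilizer is a product of groups $S_j$ with $j\le n-1$. Such a factor $Y$ has $2N_Y/k_Y=j$, so these stabilizers contribute at most $n-1$.

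In (3), every nontrivial stabilizer has rank one and contributes its order.

In (4), the group is $\prod_j\mathbb Z/m_j$ and $\Phi(z)=(z_1^{m_1},\dots,z_n^{m_n})$. The stabilizers are the products of at most $n-1$ of the factors. A product of $i\le\nu$ factors of order $m$ contributes $2m-2-(m-2)/i$, which is largest for $i=\nu$. If $m'\ge2$, then $\mathbb Z/m\times\mathbb Z/m'$ is a stabilizer because $n\ge3$, and its smaller component contributes $2m'-2$. Every other contribution is at most a weighted mean of these two values.
\end{proof}

\begin{remark}\label{new}
For the exponents $(7,6,1)$ and $(7,7,1)$, Corollary D gives $\kappa=10$ and $\kappa=\frac{19}2$. So raising an exponent can enlarge the range. For $(7,6,1)$, near $z_1=z_2=0$ one has
\[
w\approx|z_1|^7|z_2|^6(|z_1|^5+|z_2|^4).
\]
One finds that $w^{-s}$ is integrable on the sphere for $s<\frac3{13}$, whereas the projection is bounded only for $s<\frac15$. In the examples of \cite{CY23} these two thresholds coincide.
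\end{remark}

\end{document}
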